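\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\supp}{\operatorname{supp}}

\title[On the symmetric equation of string oscillation]
{Separately differentiable functions and the symmetric equation of string oscillation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a separately differentiable function $f:\R^2\to\R$ with
$$f(x+h,y)+f(x-h,y)-f(x,y+h)-f(x,y-h)=o(h^2)$$
at every point has the form $f(x,y)=\varphi(x+y)+\psi(x-y)$ with differentiable $\varphi$ and $\psi$. No second derivative is assumed to exist, and it suffices to have $O(h^2)$ everywhere and $o(h^2)$ almost everywhere. The same representation, with continuous $\varphi$ and $\psi$, holds for continuous functions of the Sobolev class $H^{1-\delta}_{\rm loc}$, where $\delta>0$ is an absolute constant.
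\end{abstract}
\maketitle

\section{Introduction}

A function $f:\R^2\to\R$ has a property \emph{separately} if all its sections $f(\cdot,y)$ and $f(x,\cdot)$ have this property. A function $g$ of one variable is \emph{pointwise Lipschitz} if $g(x+h)-g(x)=O(h)$ as $h\to0$ at each point $x$ of its domain. Every differentiable function is pointwise Lipschitz, while a separately differentiable function may be discontinuous and locally unbounded.

The study of partial differential equations under minimal assumptions on the unknown function goes back to R.~Baire \cite{Baire}. He described the continuous separately differentiable solutions of $f'_x+f'_y=0$ (see also \cite{Cher}), and V.~Maslyuchenko and V.~Mykhaylyuk \cite{MM} showed that continuity need not be assumed. For the equation of string oscillation
\begin{equation}\label{wave}
\Box f:=\frac{\partial^2f}{\partial x^2}-\frac{\partial^2f}{\partial y^2}=0
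\end{equation}
T.~Banakh and V.~Mykhaylyuk obtained the following result, which answers a question from \cite{MM}.

\begin{theorem}\label{tBM}\cite[Theorem 6.3]{BM}
If $f:\R^2\to\R$ is separately twice differentiable and $f''_{xx}=f''_{yy}$ at all points, then
\begin{equation}\label{dA}
f(x,y)=\varphi(x+y)+\psi(x-y)
\end{equation}
for some twice differentiable $\varphi,\psi:\R\to\R$.
\end{theorem}

Equation \eqref{wave} can be written without any derivatives. Put
$$
\Box_hf(x,y)=f(x+h,y)+f(x-h,y)-f(x,y+h)-f(x,y-h).
$$
If $f''_{xx}(p)$ and $f''_{yy}(p)$ exist, then $h^{-2}\Box_hf(p)\to f''_{xx}(p)-f''_{yy}(p)$ as $h\to0$. On the other hand, $\Box_hf=0$ for every function of the form \eqref{dA}, however rough. In the characteristic coordinates
\begin{equation}\label{uv}
u=x+y,\qquad v=x-y,\qquad F(u,v)=f(x,y)
\end{equation}
the difference $\Box_hf$ is the case $k=h$ of the mixed difference
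$$
F(u+h,v+k)-F(u+h,v-k)-F(u-h,v+k)+F(u-h,v-k).
$$
J.~M.~Ash, J.~Cohen, C.~Freiling and D.~Rinne \cite{ACFR} proved that a continuous function has the form \eqref{dA} if at each point this mixed difference is $o(hk)$ as $h$ and $k$ tend to zero independently. Their hypothesis involves rectangles of all shapes, whereas the hypothesis of Theorem~\ref{tBM} gives direct information only on squares. For squares one is led to the following analogue of Schwarz's theorem on the second symmetric derivative. To our knowledge it is due to the authors of \cite{ACFR} and is open.

\begin{question}\label{q1}
Let $f:\R^2\to\R$ be continuous and $\Box_hf(p)=o(h^2)$ at every point $p$. Must $f$ have the form \eqref{dA}?
\end{question}

We work with a weaker hypothesis. The lines $x\pm y={\rm const}$ are called \emph{characteristic}. A function $f$ on an open set $D\subseteq\R^2$ is called a \emph{symmetric solution} of \eqref{wave} if
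\begin{enumerate}
\item[(S1)] $\limsup\limits_{h\to+0}h^{-2}|\Box_hf(p)|<\infty$ for every $p\in D$ outside a countable union of characteristic lines;
\item[(S2)] $\liminf\limits_{h\to+0}h^{-2}|\Box_hf(p)|=0$ for almost every $p\in D$.
\end{enumerate}

In Theorem~\ref{main} we prove that every separately pointwise Lipschitz symmetric solution on $\R^2$ has the form \eqref{dA}. This improves Theorem~\ref{tBM} in two respects: the assumed differentiability drops from the second order to the first, and the equation is needed only almost everywhere. On the way, in Corollary~\ref{cSob}, we answer Question~\ref{q1} positively for functions of the class $H^{1-\delta}_{\rm loc}$, where $\delta>0$ is an absolute constant. This class contains all Lipschitz functions and all H\"older functions with exponent greater than $1-\delta$. For functions that are merely continuous we do not settle Question~\ref{q1}.

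Sections 2 and 3 rest on the observation that the convolution of $\Box f$ with the positive definite kernel $e^{-|x|-|y|}$ is an average of the differences $\Box_hf$. We combine it with a truncation of test functions, an idea borrowed from the theory of very weak solutions of elliptic equations (cf.\ \cite{Lewis}). In Sections 4 and 5 we reduce the separately pointwise Lipschitz case to the Lipschitz one. There the category argument follows \cite{Baire,MM,BM}, and the study of the first singular point on a characteristic line is modelled on \cite[Section 5]{BM}.

\section{Auxiliary functions $n_\nu$ and $[w]_t$}

All functions and distributions on the plane are real, and $\one_E$ is the indicator of a set $E$. We use the unitary Fourier transform, with variable $\zeta=(\xi,\eta)$, and write
$$
\|w\|_s^2=\int|\zeta|^{2s}|\hat w(\zeta)|^2\,d\zeta .
$$
Thus $\|w\|_0$ is the norm in $L^2$. For a compactly supported distribution $\nu$ and $\lambda\ge1$ put
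$$
n_\nu(\lambda)=\Bigl(\int_{|\zeta|\le\lambda}|\hat\nu(\zeta)|^2\,d\zeta\Bigr)^{1/2}.
$$
Then $\nu\in L^2$ if and only if $n_\nu$ is bounded, and $\nu\in H^{-\gamma}$ with $\gamma\ge0$ implies $n_\nu(\lambda)=O(\lambda^\gamma)$.

For $0<t\le1$ let $\mathcal Q_t$ be the family of closed squares of the grid $t\mathbb Z^2$. For a function $w:\R^2\to\R$ put
$$
[w]_t=\Bigl(t^2\sum_{Q\in\mathcal Q_t}\sup_Q|w|^2\Bigr)^{1/2}.
$$
This quantity satisfies the triangle inequality, and $[w]_{1/R}\le[w]_1$ for $R\in\mathbb N$. Finally, put
$$
K_t(x,y)=\frac{e^{-(|x|+|y|)/t}}{4t^2},\qquad
k_t(\zeta)=\frac1{(1+t^2\xi^2)(1+t^2\eta^2)},
$$
$$
\omega_t(\zeta)=(1+t|\xi|)^{3/2}(1+t|\eta|)^{3/2}.
$$
Convolution with $K_t$ multiplies the Fourier transform by $k_t$.

\begin{proposition}\label{p1}
If $w\in L^2$ and $\int\omega_t|\hat w|^2<\infty$, then $w$ is continuous and $[w]_t^2\le C\int\omega_t|\hat w|^2$, where $C$ is an absolute constant.
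\end{proposition}

\begin{proof}
After a dilation we may take $t=1$. Since $1/\omega_1$ is integrable, so is $\hat w$. Hence $w$ is continuous and is the uniformly convergent sum of the functions $w_{ij}$, $i,j\ge0$, where $\hat w_{ij}$ is the restriction of $\hat w$ to the set
$$
\{2^i\le1+|\xi|<2^{i+1},\ \ 2^j\le1+|\eta|<2^{j+1}\}.
$$
For a smooth $g$ and $Q\in\mathcal Q_1$ we have $\sup_Q|g|\le\int_Q(|g|+|g'_x|+|g'_y|+|g''_{xy}|)$. Taking $g=w_{ij}^2$, summing over $Q$ and using the Cauchy--Schwarz inequality and Plancherel's theorem, we get $[w_{ij}]_1^2\le C2^{i+j}\|w_{ij}\|_0^2$. Therefore
$$
[w]_1\le C\sum_{i,j}2^{(i+j)/2}\|w_{ij}\|_0\le C\Bigl(\sum_{i,j}2^{3(i+j)/2}\|w_{ij}\|_0^2\Bigr)^{1/2},
$$
which is the required estimate.
\end{proof}

Let $n_\nu(\lambda)=O(\lambda^\gamma)$ with $0\le\gamma\le\frac98$. Summation over dyadic annuli shows that $\nu\in H^{-5/4}$. Since $\omega_tk_t^2\le C(1+t|\zeta|)^{-5/2}$, it also shows that
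\begin{equation}\label{dyad}
\int\omega_tk_t^2|\hat\nu|^2=O(t^{-2\gamma}),\qquad 0<t\le1.
\end{equation}
In particular, $K_t*\nu$ is a continuous function.

\begin{proposition}\label{p2}
Let $n_\nu(\lambda)=O(\lambda^\gamma)$, where $0\le\gamma\le\frac98$, and let $\chi\in C_c^\infty(\R^2)$. Then the functions $w_t=K_t*(\chi\nu)-\chi\cdot(K_t*\nu)$ satisfy $[w_t]_t=O(t^{1-\gamma})$ for $0<t\le1$.
\end{proposition}

\begin{proof}
We have
$$
\hat w_t(\zeta)=\frac1{2\pi}\int\hat\chi(\zeta-\zeta')\bigl(k_t(\zeta)-k_t(\zeta')\bigr)\hat\nu(\zeta')\,d\zeta'.
$$
The inequalities $|\nabla k_t|\le2tk_t$ and $k_t(\zeta)\le4(1+|\zeta-\zeta'|)^4k_t(\zeta')$ give
$$
|k_t(\zeta)-k_t(\zeta')|\le8t(1+|\zeta-\zeta'|)^5k_t(\zeta').
$$
Also $\omega_t(\zeta)\le(1+|\zeta-\zeta'|)^3\omega_t(\zeta')$. So $\omega_t^{1/2}|\hat w_t|$ does not exceed $Ct$ times the convolution of the integrable function $(1+|\zeta|)^7|\hat\chi|$ with $\omega_t^{1/2}k_t|\hat\nu|$. Now apply Young's inequality, \eqref{dyad} and Proposition~\ref{p1}.
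\end{proof}

We shall use a special case of a theorem of G.~Bourdaud and Y.~Meyer and of P.~Oswald. In this homogeneous form it is stated in \cite[Section 1]{MN}.

\begin{theorem}\label{tabs}\cite{BoM,O}
There is a constant $C$ such that for every real $w\in H^{5/4}(\R^2)$ we have $|w|\in H^{5/4}(\R^2)$ and $\bigl\||w|\bigr\|_{5/4}\le C\|w\|_{5/4}$.
\end{theorem}

The next proposition is the central estimate of the paper. It bounds $\nu$ in terms of the values of $K_t*\nu$ on the support of $\nu$ alone.

\begin{proposition}\label{p3}
There is an absolute constant $\delta\in(0,\frac18]$ with the following property. If $\nu$ is a distribution with compact support $E$ and $n_\nu(\lambda)=O(\lambda^{1+\delta})$, then for every $\lambda\ge1$
$$
n_\nu(\lambda)\le\frac12\sup_{R\ge1}\frac{n_\nu(R\lambda)}{R^{1+\delta}}+\frac1\delta\,\bigl[\one_E\cdot(K_{1/\lambda}*\nu)\bigr]_{1/\lambda}.
$$
\end{proposition}

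\begin{proof}
For the moment $\delta\in(0,\frac18]$ is arbitrary; the constants $C$ and $C_1$ below are absolute and do not depend on it. Replacing $\nu(z)$ by $\nu(z/\lambda)$ multiplies all three terms by $\lambda$ and reduces the statement to $\lambda=1$. By homogeneity we may assume that $\sup_{R\ge1}R^{-1-\delta}n_\nu(R)=1$. Put $k=k_1$, $U=K_1*\nu$, $\beta=[\one_EU]_1$ and
$$
e_0=\int_{|\zeta|\le1}k|\hat\nu|^2,\qquad e_i=\int_{2^{i-1}<|\zeta|\le2^i}k|\hat\nu|^2\quad(i\ge1).
$$
Since $k\le1$ and $|\zeta|^2k\le1$, we have
\begin{equation}\label{ei}
0\le e_i\le4^{1+\delta i}\qquad(i\ge0).
\end{equation}

\begin{claim}\label{cl1}
For every $j\ge0$
\begin{equation}\label{rec}
(e_0+\dots+e_j)^2\le C_14^{\delta j}\Bigl(4^j\beta^2+\sum_{i\ge0}2^{-|i-j|/2}e_i\Bigr).
\end{equation}
\end{claim}

\begin{proof}
Put $R=2^j$ and $T=\sum_i2^{-|i-j|/2}e_i$. For $w\in H^{5/4}$ split the integral $\langle\nu,w\rangle=\int\hat\nu\,\overline{\hat w}$ over the disc $|\zeta|\le R$ and the dyadic annuli around it. As $1+\delta\le\frac98<\frac54$, this gives
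\begin{equation}\label{dual}
|\langle\nu,w\rangle|\le CR^{1+\delta}\bigl(\|w\|_0+R^{-5/4}\|w\|_{5/4}\bigr).
\end{equation}

Define a smooth real function $V$ by $\hat V=\one_{\{|\zeta|\le R\}}\,k\hat\nu$. Then $\langle\nu,V\rangle=e_0+\dots+e_j$. From $|\zeta|^2k\le1$ we obtain
\begin{equation}\label{low}
R^{-5/2}\|V\|_{5/4}^2\le R^{-2}\int_{|\zeta|\le R}\Bigl(\frac{|\zeta|}R\Bigr)^{1/2}k|\hat\nu|^2\le R^{-2}T.
\end{equation}
If $|\zeta|>R$ and $|\xi|\ge|\eta|$, then
$$
\omega_{1/R}(\zeta)k(\zeta)\le C\Bigl(\frac{|\xi|}R\Bigr)^{3/2}\frac1{\xi^2}\cdot\frac{(1+|\eta|)^{3/2}}{1+\eta^2}\le CR^{-2}\Bigl(\frac R{|\zeta|}\Bigr)^{1/2}.
$$
The same bound holds for $|\eta|\ge|\xi|$. Hence $[U-V]_{1/R}^2\le CR^{-2}T$ by Proposition~\ref{p1}, and so
\begin{equation}\label{high}
[\one_EV]_{1/R}\le\beta+CR^{-1}T^{1/2}.
\end{equation}

Now we replace $V$ by a small function which coincides with $V$ near $E$. Fix a nonnegative $\theta\in C_c^\infty(\R^2)$ equal to $1$ on $[0,1]^2$. For $\varepsilon>0$ put
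$$
m(z)=\sum_Q\Bigl(\varepsilon+\sup_{Q\cap E}|V|\Bigr)\theta\bigl(R(z-z_Q)\bigr),
$$
where $Q$ runs over the finitely many squares of $\mathcal Q_{1/R}$ that meet $E$, and $z_Q$ is the lower left vertex of $Q$. The supports of the summands have bounded overlap. Therefore
\begin{equation}\label{maj}
\|m\|_0+R^{-5/4}\|m\|_{5/4}\le C\bigl(\|m\|_0+R^{-2}\|m\|_2\bigr)\le C[\one_EV]_{1/R}+O(\varepsilon).
\end{equation}
We have $m>|V|$ on $E$, and by continuity on a neighborhood of $E$. On this neighborhood $V$ coincides with
$$
\Phi=\tfrac12\bigl(|V+m|-|V-m|\bigr)=\max\{-m,\min\{V,m\}\}.
$$
Clearly $\|\Phi\|_0\le\|m\|_0$. By Theorem~\ref{tabs}, $\Phi\in H^{5/4}$ and
$$
\|\Phi\|_{5/4}\le C\bigl(\|V\|_{5/4}+\|m\|_{5/4}\bigr).
$$
Since $\nu\in H^{-5/4}$ is supported by $E$, we have $\langle\nu,V\rangle=\langle\nu,\Phi\rangle$. Apply \eqref{dual} to $w=\Phi$, use \eqref{low}--\eqref{maj} and let $\varepsilon\to0$. The result is
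$$
e_0+\dots+e_j\le CR^{\delta}\bigl(R\beta+T^{1/2}\bigr),
$$
which implies \eqref{rec}.
\end{proof}

\begin{claim}\label{cl2}
There is $\delta\in(0,\frac18]$ such that $e_0\le\frac1{16}$ for every numerical sequence $(e_i)$ which satisfies \eqref{ei} and all the inequalities \eqref{rec} with some $\beta\in[0,\delta]$.
\end{claim}

\begin{proof}
Otherwise take counterexamples for a sequence of values $\delta\to0$ and pass to a subsequence along which each $e_i$ converges. By \eqref{ei} we have $e_i\le4\cdot2^{i/4}$, so dominated convergence applies in \eqref{rec}. The limit sequence satisfies $0\le e_i\le4$, $e_0\ge\frac1{16}$ and
$$
(e_0+\dots+e_j)^2\le C_1\sum_{i\ge0}2^{-|i-j|/2}e_i\qquad(j\ge0).
$$
The right side is bounded in $j$. Hence $\sum e_i<\infty$ and $e_i\to0$. But then the right side tends to $0$ as $j\to\infty$, while the left side is at least $16^{-2}$.
\end{proof}

Take $\delta$ from Claim~\ref{cl2}. If $\beta\le\delta$, then $n_\nu(1)^2\le4e_0\le\frac14$, because $k\ge\frac14$ on the unit disc. If $\beta>\delta$, then $n_\nu(1)\le1<\beta/\delta$. In both cases $n_\nu(1)\le\frac12+\beta/\delta$.
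\end{proof}

From now on $\delta$ denotes the constant of Proposition~\ref{p3}.

\begin{corollary}\label{c1}
Let $\nu$ have compact support $E$, let $n_\nu(\lambda)=O(\lambda^{1+\delta})$, and let $[\one_E\cdot(K_t*\nu)]_t=O(t^{-\gamma})$ for $0<t\le1$, where $0\le\gamma\le1$. Then $n_\nu(\lambda)=O(\lambda^\gamma)$.
\end{corollary}

\begin{proof}
The function $M(\lambda)=\sup_{s\ge\lambda}s^{-1-\delta}n_\nu(s)$ is finite and nonincreasing. By Proposition~\ref{p3}, for $s\ge\lambda\ge1$ we have
$$
s^{-1-\delta}n_\nu(s)\le\tfrac12M(s)+Cs^{\gamma-1-\delta}\le\tfrac12M(\lambda)+C\lambda^{\gamma-1-\delta}.
$$
Taking the supremum over $s$, we get $M(\lambda)\le2C\lambda^{\gamma-1-\delta}$.
\end{proof}

\section{Continuous symmetric solutions}

In this section $\Box f$ is understood in the sense of distributions. In the coordinates \eqref{uv} we have $\Box=4\partial_u\partial_v$. A \emph{characteristic rectangle} is a product of two intervals in these coordinates. By mollification, a continuous $f$ satisfies $\Box f=0$ on an open characteristic rectangle if and only if $F(u,v)=a(u)+b(v)$ there with continuous $a$ and $b$.

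Put $\Diamond_h=\{(x,y):|x|+|y|\le h\}$. This is a characteristic square of area $2h^2$.

\begin{proposition}\label{p4}
For every continuous compactly supported $f:\R^2\to\R$
$$
\Box_hf=\tfrac12\,\one_{\Diamond_h}*\Box f,\qquad
K_t*\Box f=\frac1{2t^3}\int_0^\infty e^{-h/t}\,\Box_hf\,dh .
$$
In particular, $K_t*\Box f$ is a continuous function.
\end{proposition}

\begin{proof}
For smooth $f$ the first formula follows by integrating $4F''_{uv}$ over a square, since $dx\,dy=\frac12du\,dv$. The second follows from the first and the equality $K_t=\frac1{4t^3}\int_0^\infty e^{-h/t}\one_{\Diamond_h}\,dh$. The general case is obtained by mollification.
\end{proof}

\begin{proposition}\label{p5}
Let $f$ be continuous on an open set $D$ and $\Box f\in H^{-1-\delta}_{\rm loc}(D)$. Suppose that there are $M,h_0>0$ such that $|\Box_hf(p)|\le Mh^2$ whenever $p\in\supp\Box f$, $0<h<h_0$ and $p+\Diamond_h\subseteq D$. Then $\Box f\in L^2_{\rm loc}(D)$.
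\end{proposition}

\begin{proof}
The assertion is local. Replace $D$ by a disc whose closure lies in $D$, and multiply $f$ by a cutoff function equal to $1$ near this closure. Then $f$ is continuous and compactly supported in $\R^2$. Put $\mu=\Box f$. Since $f$ is bounded, after increasing $M$ we have $|\Box_hf(p)|\le Mh^2$ for all $p\in D\cap\supp\mu$ and all $h>0$. By Proposition~\ref{p4},
\begin{equation}\label{onE}
|K_t*\mu|\le M\quad\mbox{on }D\cap\supp\mu .
\end{equation}

Say that $\gamma\in[0,1+\delta]$ is admissible if $n_{\chi\mu}(\lambda)=O(\lambda^\gamma)$ for every $\chi\in C_c^\infty(D)$. By hypothesis $1+\delta$ is admissible, and we have to show that $0$ is admissible. So it suffices to prove that if $\gamma$ is admissible, then so is $\gamma'=\max\{\gamma-1,0\}$, and to use this twice.

Given $\chi$, choose $\chi_1\in C_c^\infty(D)$ equal to $1$ on the $d$-neighborhood of $\supp\chi$ for some $d>0$. Put $\nu_1=\chi_1\mu$, $\nu=\chi\mu=\chi\nu_1$, $E=\supp\nu$ and $\theta=1-\chi_1$. Then
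$$
\mu-\nu_1=\Box(\theta f)-2\partial_x(\theta'_xf)+2\partial_y(\theta'_yf)+f\,\Box\theta .
$$
The functions $\theta f$, $\theta'_xf$, $\theta'_yf$ and $f\,\Box\theta$ are continuous, have compact supports and vanish on the $d$-neighborhood of $\supp\chi$. Apply Proposition~\ref{p4} to the first summand. For the other three use that $K_t$ is Lipschitz with $|\nabla K_t|\le2t^{-1}K_t$. We obtain
$$
|K_t*(\mu-\nu_1)|\le Ct^{-3}e^{-d/t}\quad\mbox{on }\supp\chi,\qquad0<t\le1.
$$
Together with \eqref{onE} this shows that $K_t*\nu_1$ is bounded on $E$ uniformly in $t\in(0,1]$. As $E$ is bounded, $[\one_E\,\chi\cdot(K_t*\nu_1)]_t=O(1)$. Proposition~\ref{p2}, applied to $\nu_1$, now gives
$$
[\one_E\cdot(K_t*\nu)]_t=O(1+t^{1-\gamma})=O(t^{-\gamma'}).
$$
By Corollary~\ref{c1}, $n_\nu(\lambda)=O(\lambda^{\gamma'})$.
\end{proof}

\begin{theorem}\label{t1}
Let $f$ be a continuous symmetric solution of \eqref{wave} on an open set $D$, and let $\Box f\in H^{-1-\delta}_{\rm loc}(D)$. Then $\Box f=0$ on $D$.
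\end{theorem}

\begin{proof}
Suppose that $E=\supp\Box f$ is nonempty. Choose an open disc $D_1$ which meets $E$ and whose closure lies in $D$. By (S1), the Baire space $E\cap D_1$ is covered by countably many characteristic lines and the relatively closed sets
$$
E_n=\{p\in E\cap D_1:|\Box_hf(p)|\le nh^2\mbox{ for }0<h\le1/n\},
$$
where $n$ runs over all sufficiently large integers. Hence there is an open characteristic rectangle $D_2\subseteq D_1$ such that $E\cap D_2$ is nonempty and lies either on one characteristic line or in one set $E_n$. We show that in both cases $\Box f=0$ on $D_2$, which is a contradiction.

In the first case let the line be, say, $u=c$. For fixed $v_1,v_2$ the continuous function $F(u,v_2)-F(u,v_1)$ is constant on each side of $c$, and therefore constant. Thus $F=a(u)+b(v)$ on $D_2$.

In the second case $\mu=\Box f$ belongs to $L^2_{\rm loc}(D_2)$ by Proposition~\ref{p5}. By Proposition~\ref{p4}, for $p\in D_2$ and small $h$ the number $h^{-2}\Box_hf(p)$ is the mean value of $\mu$ over $p+\Diamond_h$. So it tends to $\mu(p)$ for almost every $p\in D_2$, and (S2) gives $\mu=0$ on $D_2$.
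\end{proof}

Since $\Box$ maps $H^{1-\delta}_{\rm loc}$ into $H^{-1-\delta}_{\rm loc}$, and H\"older functions with exponent $\alpha\le1$ belong to $H^s_{\rm loc}$ for $s<\alpha$, we obtain the following partial answer to Question~\ref{q1}.

\begin{corollary}\label{cSob}
Every continuous symmetric solution $f\in H^{1-\delta}_{\rm loc}(\R^2)$ of \eqref{wave} has the form \eqref{dA} with continuous $\varphi$ and $\psi$. In particular, this is true for every symmetric solution which is locally H\"older with an exponent greater than $1-\delta$.
\end{corollary}

\section{Auxiliary propositions}

We use two classical properties of a pointwise Lipschitz function $g$ on an interval (see \cite[Chapters VII and IX]{Saks}). It is differentiable almost everywhere, and if $|g'|\le C$ almost everywhere, then $g$ is Lipschitz with constant $C$.

The first lemma is a variant of the difference property of N.~de~Bruijn \cite{dB}; compare also \cite[Theorem 5.8]{BM}.

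\begin{lemma}\label{l1}
Let $a$ and $b$ be continuous functions on open intervals $I$ and $J$. If for all $(u,v)\in I\times J$ the function $t\mapsto a(u+t)+b(v+t)$ is pointwise Lipschitz, then so are $a$ and $b$. The same is true for the property of being $k$ times differentiable, $k\in\mathbb N$.
\end{lemma}

\begin{proof}
Under either hypothesis, Baire's theorem gives nondegenerate compact intervals $I_1\subset I$, $J_1\subset J$ and $n\in\mathbb N$ such that
$$
|a(u+t)-a(u)+b(v+t)-b(v)|\le n|t|\qquad(u\in I_1,\ v\in J_1,\ |t|\le1/n).
$$
Integrate over $v\in J_1$. Since $\int_{J_1}(b(v+t)-b(v))\,dv=O(t)$, the function $a$ is Lipschitz on $I_1$. So it is differentiable at some point $u_0$. Subtracting $a(u_0+t)$ from $a(u_0+t)+b(v+t)$, we see that $b$ is pointwise Lipschitz (respectively, differentiable) at every $v\in J$. Subtracting $b(v+t)$ then gives the same for $a$.

For $k\ge2$ we use induction. The functions $t\mapsto a'(u+t)+b'(v+t)$ are $k-1$ times differentiable, hence continuous. Being a derivative, $a'$ has a point of continuity. The same subtraction shows that $b'$ and $a'$ are continuous everywhere, and the induction hypothesis applies to them.
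\end{proof}

\begin{lemma}\label{l2}
Let $A\subseteq\R$ and $r:A\to\R$. For all but countably many $u\in A$ the point $(u,r(u))$ is a limit of points $(u',r(u'))$ with $u'>u$, and also a limit of such points with $u'<u$.
\end{lemma}

\begin{proof}
An exceptional point is the rightmost or the leftmost point of the graph in some open rectangle with rational vertices. Each rectangle accounts for at most two points.
\end{proof}

\section{Properties of separately pointwise Lipschitz functions}

In this section $f:\R^2\to\R$ is separately pointwise Lipschitz, and points are written in the coordinates \eqref{uv}. Thus the sections of $f$ are the restrictions of $F$ to the lines with directions $(1,1)$ and $(1,-1)$.

Call a point \emph{regular} if in some neighborhood of it $F(u,v)=a(u)+b(v)$ with continuous $a$ and $b$. By Lemma~\ref{l1} these $a$ and $b$ are pointwise Lipschitz. Denote by $E$ the closed set of all points that are not regular. Subdividing a rectangle into small ones, we see that
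\begin{equation}\label{rect}
F(u'',v'')-F(u',v'')=F(u'',v')-F(u',v')
\end{equation}
whenever $[u',u'']\times[v',v'']$ is disjoint from $E$.

\begin{proposition}\label{p6}
If $E\ne\emptyset$, then there are $L>0$ and a closed square $B=I\times J$ of some side $\ell>0$, centered at a point of $E$, such that
\begin{equation}\label{cross}
|F(p+t(1,\pm1))-F(p)|\le L|t|\qquad(p\in E\cap B,\ |t|\le\ell).
\end{equation}
Moreover, for $p=(u,v)$ and $q=(u',v')$ in $E\cap B$
\begin{equation}\label{lipE}
|F(p)-F(q)|\le L\max\{|u-u'|,|v-v'|\}.
\end{equation}
\end{proposition}

\begin{proof}
In the original coordinates let $E_n$ consist of those $(x,y)\in E$ for which
$$
|f(x'',y)-f(x',y)|\le n(x''-x')\quad\mbox{whenever}\quad x-\tfrac1n<x'<x<x''<x+\tfrac1n,
$$
and the analogous condition holds in the second variable. These sets cover $E$, and they are closed because $f$ is separately continuous. By Baire's theorem some $E_n$ contains $E\cap B$, where $B$ is a square as in the statement with $\ell<1/n$. Letting one of the two arguments tend to $x$ (respectively, to $y$), we get \eqref{cross} with $L=n$.

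For \eqref{lipE} write $q-p=t(1,1)+t'(1,-1)$. Then $|t|+|t'|=\max\{|u-u'|,|v-v'|\}$, and it remains to apply \eqref{cross} twice at the point $p+t(1,1)=q-t'(1,-1)$.
\end{proof}

Until the end of the section we assume that $E\ne\emptyset$ and fix $B$ and $L$ from Proposition~\ref{p6}. Let $P\subseteq I$ and $P'\subseteq J$ be the projections of the compact set $E\cap B$. All our assumptions are invariant under the reflections $u\mapsto-u$, $v\mapsto-v$ and under the interchange of $u$ and $v$.

\begin{proposition}\label{p7}
Almost every $u\in I$ has the following property. For each $v\in J$ with $(u,v)\notin E$ the derivative $F'_u(u,v)$ exists, and if $u\in P$, then $|F'_u(u,v)|\le2L$.
\end{proposition}

\begin{proof}
Consider the countably many segments $I_0\times\{v_0\}\subseteq B\setminus E$, where $I_0$ is a closed interval with rational ends and $v_0$ is rational. Let $u$ be interior to $I$, $v\in J$ and $(u,v)\notin E$. By \eqref{rect}, one of these segments has $u$ interior to $I_0$ and $F(\cdot,v)-F(\cdot,v_0)$ constant on $I_0$. The function $a=F(\cdot,v_0)$ is pointwise Lipschitz on $I_0$, hence differentiable almost everywhere. So it suffices to fix one segment and to prove that $|a'|\le2L$ almost everywhere on $P\cap I_0$.

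For $u\in P\cap I_0$ the set $E\cap B$ has a point above or below $(u,v_0)$. By symmetry we consider only the first possibility. For $u\in I_0$ put
$$
r(u)=\min\{v\in J:v\ge v_0,\ (u,v)\in E\},
$$
with $r(u)=+\infty$ if there is no such $v$. The function $r$ is lower semicontinuous, and $r\ge v_0+\rho_0$ for some $\rho_0>0$. By \eqref{rect}, for $[u',u'']\subseteq I_0$ and $v\in J$ we have
\begin{equation}\label{below}
a(u'')-a(u')=F(u'',v)-F(u',v)\qquad\mbox{if}\quad v_0\le v<\min_{[u',u'']}r .
\end{equation}
For $0<\rho\le\rho_0$ let $A_\rho$ be the set of all $u\in I_0$ such that $r(u)<\infty$ and
$$
|a(u')-a(u)|>2L|u'-u|\qquad\mbox{for all }u'\in I_0\mbox{ with }0<|u'-u|\le\rho .
$$
If $r(u)<\infty$ and $|a'(u)|>2L$, then $u\in A_\rho$ for some rational $\rho$. Thus it is enough to show that each $A_\rho$ is countable.

Suppose that $A_\rho$ is uncountable. By Lemma~\ref{l2} there are $u_1<u_2$ in $A_\rho$ with $u_2-u_1\le\rho$ such that both points $(u_i,r(u_i))$ are two-sided limit points of the graph of $r|_{A_\rho}$. Let $w$ be a point at which $r$ attains its minimum on $[u_1,u_2]$. By symmetry we may assume that $w-u_1\le u_2-w$. The point $p=(w,r(w))$ belongs to $E\cap B$.

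First let $t=w-u_1>0$. Apply \eqref{below} to $[w-t,w+t]\subseteq[u_1,u_2]$ and $v=r(w)-t$, and then use \eqref{cross}:
$$
|a(u_1+2t)-a(u_1)|=|F(p+t(1,-1))-F(p-t(1,1))|\le2Lt .
$$
This contradicts $u_1\in A_\rho$.

Now let $w=u_1$. By the choice of $u_1$ there is a point $q=p+(\alpha,\beta)$ of the graph of $r$ with $\alpha>0$ and $\alpha+|\beta|<u_2-u_1$. Then $q\in E\cap B$, and $\beta\ge0$ by the minimality of $r(u_1)$. Put $d=\alpha+\beta$. For small $\tau>0$ the points $p+\tau(1,-1)$ and $q+(\beta+\tau)(1,-1)$ both lie at the height $r(u_1)-\tau$, and their first coordinates $u_1+\tau$ and $u_1+d+\tau$ belong to $[u_1,u_2]$. From \eqref{below}, \eqref{cross} and \eqref{lipE} we obtain
$$
|a(u_1+d+\tau)-a(u_1+\tau)|\le L\tau+L\max\{\alpha,\beta\}+L(\beta+\tau).
$$
As $\tau\to0$ this gives $|a(u_1+d)-a(u_1)|\le2Ld$, which again contradicts $u_1\in A_\rho$.
\end{proof}

By symmetry, the analogue of Proposition~\ref{p7} holds for $F'_v$ and $P'$.

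\begin{theorem}\label{t2}
There are continuous functions $a_0:I\to\R$ and $b_0:J\to\R$ such that $F(u,v)-a_0(u)-b_0(v)$ is Lipschitz in a neighborhood of the center of $B$.
\end{theorem}

\begin{proof}
We first find a pointwise Lipschitz $a_0:I\to\R$ such that for almost every $u\in I$
\begin{equation}\label{a0}
\begin{aligned}
|a_0'(u)|&\le4L&&\mbox{if }u\in P,\\
|F'_u(u,v)-a_0'(u)|&\le6L&&\mbox{for all }v\in J\mbox{ with }(u,v)\notin E.
\end{aligned}
\end{equation}
Note that for $u\notin P$ the derivative $F'_u(u,v)$ does not depend on $v\in J$, by \eqref{rect}.

If there is $v_*\in J\setminus P'$, put $a_0=F(\cdot,v_*)$. Then \eqref{a0} follows at once from Proposition~\ref{p7}.

If $P'=J$, write $J=I+c$ and put $a_0(u)=F(u,u+c)$. This is a section of $f$, so it is pointwise Lipschitz. Let $u$ be such that $a_0'(u)$ exists, $u$ satisfies Proposition~\ref{p7}, and $u+c$ satisfies its analogue for $F'_v$. Almost every $u$ has these properties. If $(u,u+c)\in E$, then $u\in P$ and $|a_0'(u)|\le L$ by \eqref{cross}. Otherwise
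$$
a_0'(u)=F'_u(u,u+c)+F'_v(u,u+c),\qquad|F'_v(u,u+c)|\le2L .
$$
Hence $|a_0'(u)|\le4L$ if $u\in P$, and $|a_0'(u)-F'_u(u,v)|\le2L$ for all $v\in J$ if $u\notin P$. With Proposition~\ref{p7} this gives \eqref{a0}.

Construct $b_0$ in the same way, with the roles of $u$ and $v$ interchanged, and put $G(u,v)=F(u,v)-a_0(u)-b_0(v)$. Take a segment $t\mapsto p+t(1,\pm1)$ in $B$ and let $g(t)$ be the restriction of $G$ to it. The function $g$ is pointwise Lipschitz. For almost every $t$ the derivative $g'(t)$ exists, and the two coordinates of the corresponding point satisfy \eqref{a0} and its analogue for $b_0$. If this point lies in $E$, then $|g'(t)|\le L+4L+4L$ by \eqref{cross}. If it is regular, then $|g'(t)|\le6L+6L$. Therefore $g$ is Lipschitz with constant $12L$.

Thus, in the coordinates $(x,y)$, the function $G$ is Lipschitz in each variable with one and the same constant near the center of $B$. Hence it is Lipschitz there.
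\end{proof}

\section{Main result}

\begin{theorem}\label{main}
Let $f:\R^2\to\R$ be a separately pointwise Lipschitz function which satisfies {\rm(S1)} and {\rm(S2)}. Then there are pointwise Lipschitz functions $\varphi,\psi:\R\to\R$ such that
$$
f(x,y)=\varphi(x+y)+\psi(x-y)\qquad\mbox{for all }x,y\in\R .
$$
If $f$ is separately $k$ times differentiable for some $k\ge1$, then $\varphi$ and $\psi$ are $k$ times differentiable.
\end{theorem}

\begin{proof}
Suppose that the set $E$ of Section 5 is nonempty. By Theorem~\ref{t2} some point $p_0\in E$ has an open neighborhood $D$ on which $f$ is the sum of a Lipschitz function and a function $a_0(x+y)+b_0(x-y)$ with continuous $a_0$ and $b_0$. Hence $f$ is continuous on $D$, and $\Box f\in H^{-1}_{\rm loc}(D)\subseteq H^{-1-\delta}_{\rm loc}(D)$. By Theorem~\ref{t1}, $\Box f=0$ on $D$. So $p_0$ is regular, a contradiction.

Thus every point is regular. Then $F$ is continuous, and \eqref{rect} gives $F(u,v)=\varphi(u)+\psi(v)$ with $\varphi(u)=F(u,0)$ and $\psi(v)=F(0,v)-F(0,0)$. The remaining assertions follow from Lemma~\ref{l1}.
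\end{proof}

Conversely, every function \eqref{dA} with pointwise Lipschitz $\varphi$ and $\psi$ satisfies the hypotheses of Theorem~\ref{main}, so the theorem characterizes these functions.

The \emph{Schwarz derivative} of a function $g$ at $x$ is the limit of $h^{-2}(g(x+h)+g(x-h)-2g(x))$ as $h\to0$. It equals $g''(x)$ when the latter exists. Hence the following special case of Theorem~\ref{main} already contains Theorem~\ref{tBM}.

\begin{corollary}\label{c2}
Let $f:\R^2\to\R$ be separately differentiable and have finite Schwarz derivatives in $x$ and in $y$ at every point. If these two derivatives are equal almost everywhere, then $f$ has the form \eqref{dA} with differentiable $\varphi$ and $\psi$. If $f$ is separately twice differentiable, then $\varphi$ and $\psi$ are twice differentiable.
\end{corollary}

The theorem also applies to forced oscillations.

\begin{corollary}\label{c3}
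Let $g:\R^2\to\R$ be measurable and locally bounded. Let $f:\R^2\to\R$ be separately pointwise Lipschitz, satisfy {\rm(S1)}, and let $h^{-2}\Box_hf\to g$ almost everywhere. Then there are pointwise Lipschitz $\varphi$ and $\psi$ such that
$$
f(x,y)=\varphi(x+y)+\psi(x-y)+\frac14\int_0^{x+y}\!\!\int_0^{x-y}g\Bigl(\frac{u+v}2,\frac{u-v}2\Bigr)\,dv\,du .
$$
\end{corollary}

\begin{proof}
The last summand $f_0$ is locally Lipschitz, and $h^{-2}\Box_hf_0(p)$ is the mean value of $g$ over $p+\Diamond_h$. These means are bounded as $h\to0$ at every point and tend to $g$ almost everywhere. So Theorem~\ref{main} applies to $f-f_0$.
\end{proof}

\begin{remark}\label{r1}
\rm The following examples show the role of the hypotheses of Theorem~\ref{main}.

(a) Some regularity of the sections is necessary. For $f(x,y)={\rm sgn}\,x$ and every point $p$ we have $\Box_hf(p)=0$ for all small $h$, but $f$ is not of the form \eqref{dA}.

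(b) In (S1) one cannot exempt even one line $\alpha x+\beta y=0$ with $|\alpha|\ne|\beta|$, as the Lipschitz function $|\alpha x+\beta y|$ shows.

(c) In (S1) one cannot replace $O(h^2)$ by $O(h^{2-\varepsilon})$ for any $\varepsilon\in(0,1)$. Let $c$ be a nonconstant Cantor-type function which is H\"older with exponent $1-\varepsilon$ and locally constant outside a closed null set. The function $f(x,y)=\int_0^xc(s)\,ds$ is continuously differentiable and satisfies (S2) and $\Box_hf=O(h^{2-\varepsilon})$, but $\Box f\ne0$.

(d) The theorem does not extend to three variables. The classical function ${\rm Re}\,\exp(-(x+iy)^{-4})$, extended by zero at $x=y=0$ and regarded as a function of $(t,x,y)$, is separately infinitely differentiable and satisfies $f''_{tt}=f''_{xx}+f''_{yy}$ everywhere, but it is not locally bounded.
\end{remark}

\begin{remark}\label{r2}
\rm Question~\ref{q1} remains open in full generality. By Theorem~\ref{t1}, for a counterexample $f$ the distribution $\Box f$ would fail to belong to $H^{-1-\delta}_{\rm loc}$ on every open set that meets its support. The constant $\delta$ was obtained by a compactness argument, and we have not estimated it.
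\end{remark}

\end{document}
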